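\documentclass{article}

\usepackage{amsthm,amsmath,amssymb,bold-extra,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{adef}{Definition}
\newtheorem{claim}{Claim}

\newcommand{\paramcount}[1]{$p$-\#\textsc{#1}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Deterministic Approximate Counting of Connected Subgraphs and Graph Motifs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jerrum and Meeks gave an FPTRAS for counting the $k$-vertex induced subgraphs that satisfy a monotone property whose edge-minimal graphs have bounded treewidth. We show that randomness is not needed: each of these problems has a deterministic approximation scheme with running time $f(k)(n/\epsilon)^{O(1)}$. This applies in particular to connected induced subgraphs and to graph motifs, and it extends to non-monotone properties with certificates of bounded treewidth. We also obtain a deterministic scheme for some monotone properties whose edge-minimal graphs have unbounded treewidth, such as having diameter at most two, which answers a question of Jerrum and Meeks. Finally, for the symmetric properties covered by their theorem, we give an FPTRAS whose dependence on $k$ is only $2^{O(k)}$.
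\end{abstract}

\section{Introduction}

The model of parameterised subgraph counting that we study is due to Jerrum and Meeks \cite{JM}. Informally, each property of labelled graphs gives rise to the following task.
\begin{quote}
\textit{Input:} A graph $G$ on $n$ vertices and a positive integer $k$.\\
\textit{Parameter:} $k$.\\
\textit{Question:} For how many $k$-tuples of distinct vertices does the induced labelled subgraph have the property?
\end{quote}
An exact answer is usually out of reach. The problem is \#W[1]-hard when the property is connectedness \cite{JM}, and indeed for every symmetric monotone property that is non-trivial for infinitely many $k$ \cite{DMW}.

Approximation is often possible. Extending work of Arvind and Raman \cite{AR}, Jerrum and Meeks proved that there is a fixed parameter tractable randomised approximation scheme (FPTRAS) whenever the property is monotone and its edge-minimal graphs have bounded treewidth \cite[Thms.~3.1 and 4.2]{JM}. Dell, Lapinskas and Meeks \cite{DLM} later obtained an FPTRAS whenever the multicolour decision problem is fixed parameter tractable. Both algorithms rely on random sampling, and both have a superexponential dependence on $k$: the first runs through all permutations of $k$ colours, and the second has an overhead of $(k\log n)^{O(k)}$.

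More is known about counting the copies of a single pattern, such as a path. Here there are deterministic approximation algorithms \cite{AG,BLSZ}, and randomised ones with small single-exponential running times \cite{LSZ,PSZX,Koana}. These methods count a vertex set once for each copy that it contains. They therefore do not estimate the number of connected $k$-vertex sets, since such a set can have anywhere between $1$ and $k^{k-2}$ spanning trees. The regularity method \cite{DLR} does count induced subgraphs deterministically, but with an additive error of $\epsilon n^k$, which can far exceed the answer. To our knowledge, no deterministic fixed parameter approximation scheme for general graphs was previously known, even for connected induced subgraphs.

Our main result, Theorem \ref{main} in Section \ref{fptas}, is a deterministic approximation scheme for every property covered by the theorem of Jerrum and Meeks, and for a wider class that includes non-monotone properties. For monotone properties in the multicolour setting, its hypothesis cannot be weakened unless FPT $=$ W[1]. The proof rests on a result of Section \ref{estimate}: the probability that a random solution to a constraint system of bounded treewidth also satisfies an \emph{arbitrary} further set of binary constraints can be estimated deterministically, with small additive error, in polynomial time. The closest earlier technique is that of Yin and Zhang \cite{YZ}, which we discuss in Section \ref{greedy-background}.

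We then strengthen the theorem of Jerrum and Meeks in two other directions. In Section \ref{unbounded} we give a deterministic scheme for a family of properties that includes having diameter at most two. This property is monotone, its edge-minimal graphs have unbounded treewidth, and its multicolour decision problem is W[1]-hard. It therefore lies outside the scope of both \cite{JM} and \cite{DLM}, and it answers the second open question in \cite{JM}. In Section \ref{single} we allow randomness again, and reduce the dependence on $k$ to $2^{O(k)}$ for symmetric properties, using an algorithm of Meel and de Colnet \cite{MdC}.

The rest of this section fixes our notation and defines the problems.

\subsection{Notation}

We write $[k]=\{1,\ldots,k\}$, we write $[k]^{(2)}$ for the set of unordered pairs from $[k]$, and $V^{\underline{k}}$ denotes the set of $k$-tuples of distinct elements of $V$. A labelled graph is a graph with vertex set $[k]$. For $G=(V,E)$ and $x\in V^{\underline{k}}$, the labelled graph $G[x]$ has $ij$ as an edge exactly when $x_ix_j\in E$. Two labelled graphs \emph{agree on} a set $Q\subseteq[k]^{(2)}$ if they contain the same elements of $Q$ as edges. By the treewidth of $Q$ we mean that of the graph $([k],Q)$.

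A rooted tree decomposition is \emph{nice} if its root and leaves have empty bags, its root has one child, and each non-leaf node is of one of three kinds. An \emph{introduce} node has one child and adds one vertex to that child's bag; a \emph{forget} node has one child and removes one vertex from that child's bag; a \emph{join} node has two children, both with the same bag as itself. Any tree decomposition of a $k$-vertex graph can be turned in polynomial time into a nice one of no greater width with $O(k^2)$ nodes \cite[Chapter 7]{book}.

\subsection{Parameterised approximation schemes}

\begin{adef}
An \emph{FPTAS} for a counting problem with parameter $k$ is a deterministic algorithm which, given an instance of size $n$ with answer $N$ and a rational $0<\epsilon<1$, outputs a rational $z$ with $|z-N|\le\epsilon N$ in time $f(k)(n/\epsilon)^{O(1)}$, where $f$ is computable.
\end{adef}

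An FPTRAS is defined in the same way, except that it is randomised, it may fail with a prescribed probability $\delta$, and its running time may have a further factor polynomial in $\log(1/\delta)$. Thus every FPTAS is an FPTRAS. We assume throughout that $2\le k\le n$, as the other cases are trivial. Implied constants are absolute, except in Section \ref{single}.

\subsection{Problems considered}

\subsubsection{The model}

A \emph{property} is a computable sequence $\Phi=(\phi_1,\phi_2,\ldots)$, where $\phi_k$ maps graphs on $[k]$ to $\{0,1\}$. It is \emph{monotone} if it is preserved by adding edges, and \emph{symmetric} if it is preserved by relabelling. Our time bounds count an evaluation of $\phi_k$ as one step; the true cost of an evaluation depends only on $k$. The most general problem in \cite{JM} is the following coloured one.
\begin{quote}
\paramcount{ICSWP}$(\Phi)$\\
\textit{Input:} A graph $G=(V,E)$, a colouring $c$ of $V$, and a multiset $M$ of $k$ colours.\\
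\textit{Parameter:} $k$.\\
\textit{Question:} How many $x\in V^{\underline{k}}$ satisfy $\phi_k(G[x])=1$ and have $M$ as the multiset of colours $c(x_1),\ldots,c(x_k)$?
\end{quote}
When only one colour is used, this is \paramcount{Induced Subgraph With Property}$(\Phi)$, abbreviated to \paramcount{ISWP}$(\Phi)$. When the colours in $M$ are distinct, it is the multicolour problem \paramcount{MISWP}$(\Phi)$. If $\Phi$ is connectedness, then dividing the answer by $k!$ gives \paramcount{Graph Motif}, whose one-colour case is \paramcount{Connected Induced Subgraph}.

\subsubsection{Certificates}
\label{certificates}

Let $\Phi^*$ be the symmetric closure of $\Phi$, so that $\phi_k^*(H)=1$ if and only if some relabelling of $H$ satisfies $\phi_k$.

\begin{adef}
A set $Q\subseteq[k]^{(2)}$ is a \emph{certificate} for a labelled graph $H$ if every graph that agrees with $H$ on $Q$ satisfies $\phi_k^*$. The property $\Phi$ has \emph{certificate width at most $t$} if, for every $k$, each graph satisfying $\phi_k$ has a certificate of treewidth at most $t$.
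\end{adef}

Suppose that $\Phi$ is monotone, and that the edge-minimal graphs of either $\Phi$ or $\Phi^*$ have treewidth at most $t$. Then $\Phi$ has certificate width at most $t$, since the edge set of a minimal spanning subgraph of $H$ with the property is a certificate for $H$.

Certificates may also contain non-edges. For example, the non-monotone property that both $H$ and $\overline{H}$ are connected has certificate width at most three. To see this, take all pairs containing vertex $1$. For each other vertex $v$, add the first step of a shortest path from $v$ to $1$ in whichever of $H$ and $\overline{H}$ does not contain the edge $1v$. These pairs form a certificate, and after deleting vertex $1$ each of their components has at most one cycle.

\section{Estimating without sampling}
\label{estimate}

A \emph{binary constraint system} consists of sets $V_1,\ldots,V_k$ and a relation $\Gamma_{ij}\subseteq V_i\times V_j$ for each $i<j$. For $Q\subseteq[k]^{(2)}$, let $Z(Q)$ be the number of $x\in V_1\times\cdots\times V_k$ such that $(x_i,x_j)\in\Gamma_{ij}$ whenever $ij\in Q$. The following theorem will take the place of the Karp--Luby sampling procedure \cite{KL} used in \cite{AR,JM}.

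\begin{thm}
\label{csp}
Suppose we are given a binary constraint system with $|V_i|\le n$ for all $i$, a set $Q\subseteq[k]^{(2)}$ with a tree decomposition of width at most $t$, and a rational $0<\epsilon<1$. Then we can deterministically compute, in time $(kn^{t+1}/\epsilon)^{O(1)}$, a rational $z$ such that
$$\bigl|z-Z([k]^{(2)})\bigr|\le\epsilon Z(Q).$$
\end{thm}

Section \ref{greedy-background} recalls the one tool that we need. Section \ref{tree-algorithm} gives an algorithm for trees, and deduces the theorem from it.

\subsection{Background}
\label{greedy-background}

The next lemma is the greedy form of Maurey's sampling argument \cite{Pisier,Jones}. We include its short proof.

\begin{lma}
\label{greedy}
Let $\psi_1,\ldots,\psi_r$ be vectors of norm at most one in a real inner product space, let $\sigma$ be a probability distribution on $[r]$, and put $\bar\psi=\sum_i\sigma(i)\psi_i$. Suppose that $\sigma$ and all the inner products $\langle\psi_i,\psi_j\rangle$ are given as rationals. Then, in time polynomial in $m$ and the input length, we can deterministically find $i_1,\ldots,i_m\in[r]$ such that
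$$\Bigl\|\frac1m\sum_{l=1}^m\psi_{i_l}-\bar\psi\Bigr\|\le m^{-1/2}.$$
\end{lma}
\begin{proof}
Put $e_0=0$ and $e_l=e_{l-1}+\psi_{i_l}-\bar\psi$, where $i_l$ is chosen to minimise $\|e_l\|^2$. The squared norms to be compared can be computed from the inner products. For $i$ drawn from $\sigma$, the vector $\psi_i-\bar\psi$ has mean zero, and so
$$\E\|e_{l-1}+\psi_i-\bar\psi\|^2=\|e_{l-1}\|^2+\E\|\psi_i\|^2-\|\bar\psi\|^2\le\|e_{l-1}\|^2+1.$$
The minimum is at most this mean. Hence $\|e_m\|^2\le m$, as required.
\end{proof}

Yin and Zhang \cite{YZ} recently used this procedure to compress sums of product functions, with inner products computed by dynamic programming along a Markov chain, and so approximated partition functions of spin systems. We use the same two ingredients. In their analysis, a high-temperature condition stops the errors from growing. We have no such condition on the constraints. Instead, we measure each compression error against the current distribution of all the remaining variables, so that the errors simply add.

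\subsection{The algorithm}
\label{tree-algorithm}

Let $T$ be a tree on $\{0,1,\ldots,p\}$, rooted at $0$, in which the root has one child and every node has at most two children. Write $\pi(i)$ for the parent of $i$, and $T_i$ for the set consisting of $i$ and its descendants. Each node $i$ has a set $\Omega_i$ of at most $\kappa$ \emph{states}, and $\Omega_0=\{\ast\}$. For each $i\neq0$, certain pairs in $\Omega_{\pi(i)}\times\Omega_i$ are \emph{allowed}. Let $S$ be the set of assignments of states to nodes that use an allowed pair on every edge of $T$. Finally, for all nodes $i<j$ we have a function $f_{ij}:\Omega_i\times\Omega_j\to\{0,1\}$, and we set
$$F(x)=\prod_{i<j}f_{ij}(x_i,x_j).$$

\begin{lma}
\label{tree}
Given these data and $0<\epsilon<1$, we can deterministically compute, in time $(p\kappa/\epsilon)^{O(1)}$, a rational $z$ with $|z-\sum_{x\in S}F(x)|\le\epsilon|S|$.
\end{lma}
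\begin{proof}
Number the non-root nodes so that each comes after its children; then $p$ is the child of the root. For $i\ne0$ and $a\in\Omega_{\pi(i)}$, compute
$$W_i(a)=\sum_{b:\,(a,b)\text{ allowed}}\ \prod_{c\text{ child of }i}W_c(b),$$
which is the number of valid assignments to $T_i$ when $\pi(i)$ has state $a$. Thus $|S|=W_p(\ast)$. If this is zero, we output zero. Otherwise, a pass from the root downwards finds the states that occur in no element of $S$, and we discard them. Put $P_i(a,b)=\prod_cW_c(b)/W_i(a)$ if $(a,b)$ is allowed, where $c$ runs over the children of $i$, and put $P_i(a,b)=0$ otherwise. Choosing states from the root downwards with transition probabilities $P_i$ produces a uniformly random element of $S$.

Set $m=\lceil p^2/\epsilon^2\rceil$. For $j=1,\ldots,p$ in turn, and for each $a\in\Omega_{\pi(j)}$, we will construct a list $L_j(a)$ of $m$ assignments to $T_j$, with repetitions permitted.

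The lists for nodes $1,\ldots,j$ define a random assignment $X^j$, as follows. Call the nodes $1,\ldots,j$ \emph{finished}, and call a finished node a \emph{top} node if its parent is unfinished. First generate the states of the unfinished nodes from the root downwards, using the $P_i$. Then, independently for each top node $i$, assign to $T_i$ a uniformly random entry of $L_i(X^j_{\pi(i)})$. Thus $X^0$ is uniform on $S$, while $X^p$ is given by a uniformly random entry of $L_p(\ast)$. We will choose the lists so that
\begin{equation}
\label{step}
\bigl|\E F(X^j)-\E F(X^{j-1})\bigr|\le m^{-1/2}\qquad(1\le j\le p).
\end{equation}
The algorithm outputs $z=|S|\cdot\E F(X^p)$, which it evaluates directly from $L_p(\ast)$. By \eqref{step}, the error is at most $pm^{-1/2}|S|\le\epsilon|S|$.

Fix $j$, and suppose that the lists for all earlier nodes have been built. For $a\in\Omega_{\pi(j)}$, define a distribution $\sigma_a$ on assignments to $T_j$: choose a state $b$ for $j$ with probability $P_j(a,b)$, and then independently choose a uniformly random entry of $L_c(b)$ for each child $c$ of $j$. The support of $\sigma_a$ has size at most $\kappa m^2$, so we can write this distribution down.

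Let $Y$ be the restriction of $X^{j-1}$ to the nodes outside $T_j$. These nodes are generated in the same way in $X^j$, so the corresponding restriction of $X^j$ has the same distribution as $Y$, whatever lists $L_j(a)$ we choose. Condition on the outside assignment being $y$, and put $a=y_{\pi(j)}$. Then the assignment to $T_j$ has distribution $\sigma_a$ under $X^{j-1}$, and is a uniformly random entry of $L_j(a)$ under $X^j$.

For an assignment $u$ to $T_j$ and an assignment $y$ to the other nodes, write
$$F(u,y)=\Psi_u(y)\,F_{\rm out}(y),$$
where $\Psi_u(y)$ is the product of those factors of $F$ that involve at least one node of $T_j$, and $F_{\rm out}(y)$ is the product of the rest. Each $a\in\Omega_{\pi(j)}$ has positive probability as a value of $Y_{\pi(j)}$, since $\pi(j)$ is unfinished. We may therefore define an inner product on functions of $y$ by
$$\langle g,g'\rangle_a=\E\bigl[g(Y)g'(Y)\mid Y_{\pi(j)}=a\bigr],$$
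identifying functions that agree almost surely under this conditioning. Both $\Psi_u$ and $F_{\rm out}$ take values in $\{0,1\}$, so they have norm at most one.

\begin{claim}
\label{gram}
For any $a$, $u$ and $u'$, the value $\langle\Psi_u,\Psi_{u'}\rangle_a$ can be computed exactly in time $(p\kappa m)^{O(1)}$.
\end{claim}
\begin{proof}[Proof of claim]
Once $u$ and $u'$ are fixed, each factor of $\Psi_u(y)\Psi_{u'}(y)$ depends on at most one coordinate of $y$. Collecting factors, and absorbing the constant ones into the root, we obtain
$$\Psi_u(y)\Psi_{u'}(y)=\prod_{i\notin T_j}g_i(y_i)$$
for explicit functions $g_i:\Omega_i\to\{0,1\}$. The indicator of $y_{\pi(j)}=a$ is also a function of one coordinate. The required conditional expectation is therefore a ratio of two quantities of the form $\E\prod_{i\notin T_j}g_i(Y_i)$, and it suffices to compute one such quantity.

We do this from the leaves upwards, using the terms ``top'' and ``unfinished'' as in $X^{j-1}$. For a top node $i\notin T_j$ and $b\in\Omega_{\pi(i)}$, put
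$$\mu_i(b)=\frac1m\sum_{w\in L_i(b)}\ \prod_{l\in T_i}g_l(w_l).$$
For an unfinished node $i\notin\{0,j\}$ and $b\in\Omega_{\pi(i)}$, put
$$\mu_i(b)=\sum_{b'\in\Omega_i}P_i(b,b')\,g_i(b')\prod_{\substack{c\text{ child of }i\\ c\ne j}}\mu_c(b').$$
By induction, $\mu_i(b)$ is the expectation of $\prod_{l\in T_i\setminus T_j}g_l(Y_l)$ given that $\pi(i)$ has state $b$. The quantity we want is $g_0(\ast)\mu_p(\ast)$ if $j\neq p$, and $g_0(\ast)$ if $j=p$.

Let $D$ be the product of $m$ and all the integers $W_i(a)$, each of which lies between $1$ and $\kappa^p$. Every $\mu_i(b)$ lies in $[0,1]$ and is an integer multiple of $D^{-|T_i|}$. Hence all the numbers involved have polynomially many bits.
\end{proof}

By Claim \ref{gram}, we can apply Lemma \ref{greedy} to the vectors $\Psi_u$, for $u$ in the support of $\sigma_a$. We take $L_j(a)$ to be the resulting list. Then the function
$$e_a=\frac1m\sum_{u\in L_j(a)}\Psi_u-\sum_u\sigma_a(u)\Psi_u$$
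satisfies $\|e_a\|_a\le m^{-1/2}$. Our description of the conditional distributions gives
$$\E F(X^j)-\E F(X^{j-1})=\sum_a\mathbb{P}[Y_{\pi(j)}=a]\,\langle e_a,F_{\rm out}\rangle_a,$$
and \eqref{step} follows from the Cauchy--Schwarz inequality. Notice that the algorithm never has to compute an expectation involving $F_{\rm out}$.

There are at most $p\kappa$ lists, and each requires at most $(\kappa m^2)^2$ inner products. The total time is therefore $(p\kappa/\epsilon)^{O(1)}$.
\end{proof}

It remains to pass from trees to tree decompositions.

\begin{proof}[Proof of Theorem \ref{csp}]
Make the decomposition nice, and let $T$ be its tree. The states of a node are the assignments to its bag, with variable $i$ taking a value in $V_i$, that satisfy $\Gamma_{ij}$ for every $ij\in Q$ contained in the bag. There are at most $n^{t+1}$ states at each node, and exactly one at the root. A pair of states at adjacent nodes is allowed if the two assignments agree on their common variables. By the axioms of a tree decomposition, $S$ is in bijection with the set of tuples counted by $Z(Q)$.

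For each variable $i$, fix a node $h(i)$ whose bag contains $i$. The indicator of $\Gamma_{ij}$ is a function of the states at $h(i)$ and $h(j)$. If these nodes coincide, we regard it as a function of the states at $h(i)$ and the root. Multiplying together the indicators attached to each pair of nodes gives a function $F$ of the form required in Lemma \ref{tree}, with $\sum_{x\in S}F(x)=Z([k]^{(2)})$. The result follows from that lemma.
\end{proof}

\section{An FPTAS for \paramcount{ICSWP}$(\Phi)$}
\label{fptas}

We now come to the main theorem.

\begin{thm}
\label{main}
Let $\Phi$ be a property of certificate width at most $t$. Then \paramcount{ICSWP}$(\Phi)$ has an FPTAS with running time $2^{O(k^2)}(n^{t+1}/\epsilon)^{O(1)}$.
\end{thm}

By the observation in Section \ref{certificates}, this derandomises Theorems 3.1 and 4.2 of \cite{JM}.

\begin{cor}
Let $\Phi$ be a monotone property whose edge-minimal graphs have bounded treewidth. Then \paramcount{ISWP}$(\Phi)$ and \paramcount{ICSWP}$(\Phi)$ each have an FPTAS.
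\end{cor}

It also gives a complete classification of monotone properties in the multicolour setting.

\begin{cor}
\label{dichotomy}
Assume that \emph{FPT} $\neq$ \emph{W[1]}, and let $\Phi$ be monotone. Then \paramcount{MISWP}$(\Phi)$ has an FPTAS if and only if the edge-minimal graphs of $\Phi^*$ have bounded treewidth.
\end{cor}
\begin{proof}
Sufficiency follows from Theorem \ref{main}. Conversely, an FPTAS decides whether the count is zero, and this decision problem is the same for $\Phi$ as for $\Phi^*$. The property $\Phi^*$ is symmetric and monotone, and Meeks \cite{Meeks} proved that the multicolour decision problem for such a property is W[1]-hard if its edge-minimal graphs have unbounded treewidth.
\end{proof}

We recall a construction of hash functions in Section \ref{hash-background}, prove Theorem \ref{main} in Section \ref{main-proof}, and improve the running time for graph motifs in Section \ref{motif}.

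\subsection{Background}
\label{hash-background}

To keep the vertices of a tuple distinct we use colour coding \cite{AYZ}, with a balanced family of colourings as in \cite{AG}. A suitable family comes from small-bias sample spaces.

\begin{thm}[\cite{NN,AGHP}]
\label{bias}
Given $s\in\mathbb{N}$ and $0<\zeta<1$, one can deterministically construct, in time $(s/\zeta)^{O(1)}$, a non-empty multiset of strings in $\{0,1\}^s$ with the following property. For any $\ell$ positions and any prescribed values in those positions, the proportion of strings taking those values differs from $2^{-\ell}$ by at most $\zeta$.
\end{thm}

\subsection{The approximation scheme}
\label{main-proof}

Fix an input $(G,c,M)$. For a labelled graph $H$ and a set $R\subseteq[k]^{(2)}$, let $N(H,R)$ be the number of tuples $x\in V^{\underline{k}}$ with colour multiset $M$ such that $G[x]$ agrees with $H$ on $R$.

\begin{lma}
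\label{pattern}
Let $Q\subseteq R\subseteq[k]^{(2)}$, where $Q$ has treewidth at most $t$, and let $0<\eta<1$. In time $k^{O(k)}(n^{t+1}/\eta)^{O(1)}$ we can deterministically compute a rational $z$ with $|z-N(H,R)|\le\eta N(H,Q)$.
\end{lma}
\begin{proof}
We find a tree decomposition of $Q$ of minimum width by trying all $k!$ elimination orderings. Put $\beta=\eta/3$, $b=\lceil\log_2k\rceil$ and $q=2^b$. Apply Theorem \ref{bias} with $s=nb$ and $\zeta=\beta q^{-k}$, and read each string as a map $V\to[q]$. This gives a multiset $\mathcal{F}$ of $(nq^k/\eta)^{O(1)}$ maps such that, for every $x\in V^{\underline{k}}$, the proportion of $f\in\mathcal{F}$ with $f(x_i)=i$ for all $i$ lies between $(1-\beta)q^{-k}$ and $(1+\beta)q^{-k}$.

Let $f\in\mathcal{F}$, and let $d=(d_1,\ldots,d_k)$ be one of the at most $k!$ distinct sequences with multiset $M$. Form the binary constraint system with the pairwise disjoint domains
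$$V_i=\{v\in V: f(v)=i\text{ and }c(v)=d_i\}.$$
For $ij\in R$, the relation $\Gamma_{ij}$ requires that $x_ix_j\in E$ if and only if $ij\in E(H)$. For $ij\notin R$, it imposes no condition. Write $Z_{f,d}$ for the function $Z$ of this system, and note that $Z_{f,d}([k]^{(2)})=Z_{f,d}(R)$.

Every tuple with colour multiset $M$ determines a unique $d$. Thus, for $R'\in\{Q,R\}$, the quantity
$$A(R')=\frac{q^k}{|\mathcal{F}|}\sum_{f,d}Z_{f,d}(R')$$
satisfies $|A(R')-N(H,R')|\le\beta N(H,R')$. By Theorem \ref{csp}, we can compute numbers $z_{f,d}$ with $|z_{f,d}-Z_{f,d}(R)|\le\beta Z_{f,d}(Q)$. We output $z=q^k|\mathcal{F}|^{-1}\sum_{f,d}z_{f,d}$. Since $N(H,R)\le N(H,Q)$, we have
$$|z-N(H,R)|\le\beta A(Q)+\beta N(H,R)\le\beta(2+\beta)N(H,Q)\le\eta N(H,Q).$$
The time bound follows because $q<2k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The number that we wish to approximate is
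\begin{equation}
\label{sum}
N=\sum_{H:\,\phi_k(H)=1}N(H,[k]^{(2)}).
\end{equation}
By exhaustive search, in time $2^{O(k^2)}$, we find a certificate $Q_H$ of treewidth at most $t$ for each $H$ in this sum. If $x$ is counted by $N(H,Q_H)$, then $G[x]$ satisfies $\phi_k^*$, so some reordering of $x$ is counted by $N$. Hence $N(H,Q_H)\le k!\,N$.

Estimate each term of \eqref{sum} by Lemma \ref{pattern}, taking $Q=Q_H$ and $\eta=\epsilon/(k!\,2^{\binom k2})$, and output the sum of the estimates. There are at most $2^{\binom k2}$ terms, so the total error is at most $\epsilon N$. The running time is $2^{O(k^2)}(n^{t+1}/\epsilon)^{O(1)}$.
\end{proof}

\subsection{Application to \paramcount{Graph Motif}}
\label{motif}

For connectedness, the terms of \eqref{sum} can be collected into far fewer groups.

\begin{thm}
\label{motif-thm}
\paramcount{Graph Motif}, and hence \paramcount{Connected Induced Subgraph}, has an FPTAS with running time $k^{O(k)}(n/\epsilon)^{O(1)}$.
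\end{thm}
\begin{proof}
Fix a linear order on $[k]^{(2)}$. Given a labelled graph $H$, Kruskal's algorithm examines the pairs in this order, and selects a pair if it is an edge of $H$ whose ends are not yet joined by a path of selected pairs. The result is a spanning tree exactly when $H$ is connected.

For a tree $T$ on $[k]$, let $R_T$ be the set of pairs $e$ whose ends are not joined by a path of edges of $T$ that precede $e$. Then $E(T)\subseteq R_T$. Suppose that, on reaching $e$, the algorithm has selected precisely the edges of $T$ that precede $e$. If $e\notin R_T$, then $e$ is not in $T$ and is not selected. If $e\in R_T$, then $e$ is selected if and only if it is an edge of $H$. By induction, the algorithm returns $T$ if and only if $H$ agrees with $T$ on $R_T$.

The number $N$ of tuples with colour multiset $M$ that induce a connected graph is therefore $\sum_TN(T,R_T)$, where the sum is over the $k^{k-2}$ labelled trees. Moreover, $N(T,E(T))\le N$ for each $T$. We estimate each term by Lemma \ref{pattern}, with $Q=E(T)$, $t=1$ and $\eta=\epsilon/k^{k-2}$, and divide the sum by $k!$.
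\end{proof}

\section{Properties with minimal graphs of unbounded treewidth}
\label{unbounded}

Jerrum and Meeks asked whether \paramcount{ISWP}$(\Phi)$ can have an FPTRAS when $\Phi$ is monotone and its edge-minimal graphs have unbounded treewidth. We show that it can even have an FPTAS. The proof combines Lemma \ref{pattern} with Ramsey's theorem; arguments of this Ramsey type have been used for related problems in \cite{KR,RSW}.

\begin{thm}
\label{sandwich}
Suppose that, for every $k\ge2$, all graphs satisfying $\phi_k$ are connected, and both the clique $K_k$ and the star $K_{1,k-1}$ satisfy $\phi_k^*$. Then \paramcount{ISWP}$(\Phi)$ has an FPTAS with running time $2^{O(k^2)}(n/\epsilon)^{O(1)}$.
\end{thm}
\begin{proof}
We use \eqref{sum} with a single colour. Let $\Delta$ be the maximum degree of $G$, and put $r=4^k$. For each $H$ satisfying $\phi_k$, let $Q_H$ be the edge set of a spanning tree of $H$. Embedding this tree one vertex at a time shows that $N(H,Q_H)\le n\Delta^{k-1}$. If $\Delta<r$, we list all these embeddings and evaluate \eqref{sum} exactly, in time $2^{O(k^2)}n^{O(1)}$.

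Now suppose that $\Delta\ge r$, and let $v$ have degree $\Delta$. By Ramsey's theorem, any $r$ neighbours of $v$ include $k-1$ that form a clique or an independent set. By double counting, the number of such $(k-1)$-sets in the neighbourhood of $v$ is at least
$$\binom{\Delta}{r}\Big/\binom{\Delta-k+1}{r-k+1}=\binom{\Delta}{k-1}\Big/\binom{r}{k-1}\ge(\Delta/r)^{k-1}.$$
Together with $v$, each of these sets induces a clique or a star, and so contributes at least one tuple to $N$. It follows that $N(H,Q_H)\le nr^{k-1}N$ for every $H$ in \eqref{sum}. We estimate each term by Lemma \ref{pattern}, with $Q=Q_H$, $t=1$ and $\eta=\epsilon/(2^{\binom k2}nr^{k-1})$. The total error is at most $\epsilon N$, and the running time is as stated.
\end{proof}

\begin{cor}
Let $\Phi$ be the property of having diameter at most two. Then $\Phi$ is symmetric and monotone, its edge-minimal graphs have unbounded treewidth, and \paramcount{ISWP}$(\Phi)$ has an FPTAS.
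\end{cor}
\begin{proof}
The property is clearly symmetric and monotone, and it satisfies the hypotheses of Theorem \ref{sandwich}. For $a\ge2$, the graph $K_{a,a}$ has diameter two and treewidth $a$. It is edge-minimal, because the ends of a deleted edge have no common neighbour.
\end{proof}

The multicolour decision problem for this property is W[1]-hard, by the result of Meeks used in Corollary \ref{dichotomy}. Thus the approximability of the uncoloured and multicolour problems can differ even for symmetric monotone properties.

\section{A single-exponential FPTRAS}
\label{single}

Our last result reduces the dependence on $k$ when randomness is allowed. In this section, implied constants may depend on $t$.

\begin{thm}
\label{fast}
Let $\Phi$ be a symmetric monotone property whose edge-minimal graphs have treewidth at most $t$. Then \paramcount{ICSWP}$(\Phi)$ has an FPTRAS with running time $2^{O(k)}(n/\epsilon)^{O(1)}\log(2/\delta)$.
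\end{thm}

This covers \paramcount{Graph Motif}, as well as the problems of counting connected, Hamiltonian and non-bipartite induced subgraphs considered in \cite{JM}. In each of these cases $\phi_k$ can itself be evaluated in time $2^{O(k)}$. The factor $2^{O(k)}$ cannot in general be replaced by $2^{o(k)}$ unless the randomised Exponential Time Hypothesis fails: with $k=n$, approximating the number of Hamiltonian induced subgraphs decides whether $G$ is Hamiltonian.

\subsection{Background}

A \emph{DNNF circuit} is a Boolean circuit of AND and OR gates, with literals as inputs, in which the subcircuits feeding any AND gate involve pairwise disjoint sets of variables. We use the following theorem of Meel and de Colnet.

\begin{thm}[{\cite[Thm.~2]{MdC}}]
\label{dnnf}
There is a randomised algorithm which, given a DNNF circuit, estimates its number of satisfying assignments to within a factor $1\pm\epsilon$ with probability at least $1-\delta$, in time polynomial in the size of the circuit, $1/\epsilon$ and $\log(1/\delta)$.
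\end{thm}

We also need the standard fact that there are few unlabelled graphs of bounded treewidth.

\begin{lma}
\label{list}
In time $2^{O(k)}$ we can produce a list of graphs on $[k]$, each with a tree decomposition of width at most $t$, that includes an isomorphic copy of every $k$-vertex graph of treewidth at most $t$.
\end{lma}
\begin{proof}
We may assume that $k>t$. Every such graph has a tree decomposition with $k-t$ nodes in which all bags have size $t+1$ and adjacent bags share $t$ vertices \cite{Bodlaender}. Once this is rooted, each non-root bag is obtained from its parent by replacing one vertex with a new one. The graph is then determined up to isomorphism by the ordered rooted tree, the edges in the root bag, and, for each other bag, the vertex replaced and the neighbours of the new vertex within the bag. There are at most $4^k2^{(t+1)^2}((t+1)2^t)^k$ such descriptions, and we decode them all.
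\end{proof}

\subsection{The algorithm}

Call a set $U\subseteq V$ of size $k$ \emph{good} if the subgraph that it induces satisfies $\Phi$. Let $\mathcal{H}$ consist of the graphs from Lemma \ref{list} that satisfy $\phi_k$. Under the hypotheses of Theorem \ref{fast}, a set is good exactly when it is the image of an injective homomorphism from some $H\in\mathcal{H}$ to $G$. Given $f:V\to[k]$, let $X_f$ be the number of good sets that are \emph{colourful}, meaning that $f$ maps them bijectively to $[k]$.

\begin{lma}
\label{circuit}
Given $f$, in time $2^{O(k)}n^{O(1)}$ we can either determine that $X_f=0$ or construct a DNNF circuit with exactly $X_f$ satisfying assignments.
\end{lma}
\begin{proof}
We turn the usual colour-coding recurrence \cite{AYZ} into a circuit. Take a nice tree decomposition of $H\in\mathcal{H}$. For a node $s$ with bag $B_s$, let $I_s$ be the set of vertices that appear in bags below $s$ but not in $B_s$. For $a:B_s\to V$ and $C\subseteq[k]$, let $\mathcal{S}(s,a,C)$ be the family of sets $\theta(I_s)$, where $\theta$ ranges over the homomorphisms from $H[I_s\cup B_s]$ to $G$ that extend $a$ and for which $f\circ\theta$ maps $I_s$ bijectively to $C$. These families are determined as follows.
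\begin{enumerate}
\item At a leaf, the family is $\{\emptyset\}$ if $C=\emptyset$, and is empty otherwise.
\item At an introduce node with child $s'$, it is $\mathcal{S}(s',a|_{B_{s'}},C)$ if $a$ is a homomorphism from $H[B_s]$ to $G$, and is empty otherwise.
\item At a node that forgets $w$ and has child $s'$, it consists of the sets $A\cup\{v\}$ with $f(v)\in C$ and $A\in\mathcal{S}(s',a_v,C\setminus\{f(v)\})$. Here $a_v$ extends $a$ by mapping $w$ to $v$.
\item At a join node with children $s_1$ and $s_2$, it consists of the sets $A_1\cup A_2$ with $A_i\in\mathcal{S}(s_i,a,C_i)$, where $C$ is the disjoint union of $C_1$ and $C_2$.
\end{enumerate}
The second rule holds because the introduced vertex has no neighbour in $I_s$, and the fourth because $I_{s_1}$ and $I_{s_2}$ are disjoint and have no edge between them. The colourful good sets are exactly the members of the root families with $C=[k]$, as $H$ ranges over $\mathcal{H}$.

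Give each vertex of $G$ a distinct code of $\lceil\log_2n\rceil$ bits, and introduce one block of that many Boolean variables for each $i\in[k]$. Represent a vertex $v$ by the conjunction of literals stating that block $f(v)$ holds the code of $v$. Create a gate for each family above, using OR for the choice of $v$ or of $(C_1,C_2)$, and AND for combining two sets. Represent the empty family by false, and $\{\emptyset\}$ by true.

By induction, the gate for $(s,a,C)$ involves only the blocks in $C$, and its satisfying assignments on those blocks are exactly the encodings of the members of $\mathcal{S}(s,a,C)$. In particular, the inputs to each AND gate involve disjoint variables. The output is the OR of the root gates with $C=[k]$ over all $H\in\mathcal{H}$. Each colourful good set has a single encoding, however many homomorphisms produce it.

Finally, we eliminate the constants by propagating them. Either the output becomes false, so that $X_f=0$, or we obtain the required circuit. Its size is $|\mathcal{H}|\,3^kk^{O(1)}n^{t+O(1)}$.
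\end{proof}

\begin{proof}[Proof of Theorem \ref{fast}]
Let $N'$ be the number of good sets with colour multiset $M$; the required answer is $k!\,N'$. List $M$ as $d_1,\ldots,d_k$, and delete all vertices whose colour does not occur in $M$. For each remaining vertex $v$, choose $f(v)$ independently and uniformly from $\{i:d_i=c(v)\}$.

A set can be colourful under $f$ only if its colour multiset is $M$. If the multiplicities in $M$ are $m_1,m_2,\ldots$, then each such set is colourful with probability
$$\gamma=\prod_jm_j!/m_j^{m_j}\ge e^{-k}.$$
Hence $\E X_f=\gamma N'$. Since $0\le X_f\le N'$, the variance of $X_f$ is at most $\gamma(N')^2$.

Take $\ell=\lceil90\cdot3^k/\epsilon^2\rceil$ independent choices of $f$. By Chebyshev's inequality, the average of the values $X_f$ is within a factor $1\pm\epsilon/3$ of $\gamma N'$ with probability at least $9/10$. Using Lemma \ref{circuit} and Theorem \ref{dnnf}, we estimate each $X_f$ to within a factor $1\pm\epsilon/3$, with failure probability at most $1/(10\ell)$. Multiplying the average of the estimates by $k!/\gamma$ gives the answer to within a factor $1\pm\epsilon$, with probability at least $4/5$. The median of $O(\log(2/\delta))$ independent runs fails with probability at most $\delta$.
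\end{proof}

\section{Conclusions and Open Problems}

Every problem covered by the approximation theorem of Jerrum and Meeks has a deterministic approximation scheme, and so do some monotone problems that fail their treewidth condition. With randomness, the symmetric cases of their theorem can be approximated in single-exponential time. We have not tried to optimise the exponents of $n$ and $1/\epsilon$, which are larger than those of the earlier randomised algorithms.

Three questions remain open.
\begin{enumerate}
\item Can Theorems \ref{motif-thm} and \ref{fast} be combined, to give a deterministic scheme for \paramcount{Graph Motif} with running time $2^{O(k)}(n/\epsilon)^{O(1)}$?
\item Does \paramcount{ISWP}$(\Phi)$ have an FPTAS for every non-monotone $\Phi$ whose multicolour decision problem is fixed parameter tractable? This would fully derandomise the corresponding result of \cite{DLM}.
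\item Exactly which symmetric monotone properties admit an FPTAS in the uncoloured setting?
\end{enumerate}

\end{document}
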